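\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\Large\bf AdS Membranes of Arbitrary Genus\\[4pt] Beyond the Near-Horizon Limit}

\vspace{30pt}
{\bf Abstract}
\end{center}
\begin{quote}\small
We construct exteriors for Emparan's near-horizon M2-branes on surfaces of arbitrary genus. First we classify the static, $SO(8)$ invariant membranes of constant curvature that have a regular core. The spherical ones include a two-parameter family of black branes and a one-parameter family of smooth solitons, which open out into a Ricci-flat cone. At higher genus, every departure from the near-horizon solution ends in a naked singularity, and the null energy condition alone forbids a static warped exterior of bounded redshift. If staticity is given up, all genera are allowed: each near-horizon solution is a limit of source-free Cauchy data of $D=11$ supergravity that are asymptotically flat in all ten spatial directions. Their ADM energy per unit area tends to the charge density, whatever the genus.
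\end{quote}

\section{Introduction}

The flat M2-brane interpolates between $AdS_4\times S^7$ and Minkowski space \cite{gibtow}. Emparan \cite{emp} found near-horizon solutions for M2-branes on closed surfaces of any genus, and left two questions open. Do they extend beyond the $AdS$ region? And what is their total energy? He suggested that at higher genus the energy density might far exceed that of a flat brane.

Later work has developed the physics inside the $AdS$ region, including its instabilities \cite{sw,bm,belin,martinec} and its supersymmetric twists \cite{gkpw}. Less is known about the exterior. The flat brane in Milne coordinates provides a time-dependent exterior for one value of the mass (see \cite{hls} for D3-branes). Scaling solutions with curved worldvolumes were found in \cite{cjv}, where the interpolating solutions were left open. The blackfold method \cite{ehno} treats curved branes in a derivative expansion. Horizons surrounding submanifolds of flat space have been constructed in vacuum initial data \cite{schwartz,dl}, where there is no flux and no $AdS$ throat.

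In this paper we answer both questions. We first classify the static solutions with the symmetries of those in \cite{emp}, and study their near-horizon limit and the forces on test branes. Next we show that the obstruction found at higher genus does not depend on $SO(8)$ symmetry or on the matter content. We then evade it by constructing asymptotically flat Cauchy data for every genus, and compute their energy. Finally, we discuss other branes.

\section{Geometry of static M2-branes}\label{geom}

Let $d\Sigma_\eta^2$ be a metric of constant curvature $\eta=+1,0,-1$ on a closed oriented surface $\Sigma$. The static charged fields that are invariant under $SO(8)$ and the local isometries of $\Sigma$ are
\begin{equation}\label{ansatz}
ds^2=-N^2dt^2+d\rho^2+a^2d\Sigma_\eta^2+b^2d\Omega_7^2,\qquad *F=6\,{\rm vol}_7 .
\end{equation}
Here $N,a,b$ depend on $\rho$, and ${\rm vol}_7$ is the volume form of the unit $S^7$, whose total volume is $\Omega_7$. We have set the length $r_2$ of \cite{emp} to one. Masses are normalized by $16\pi G_{11}=1$, so the charge density is $q_2=6\Omega_7=2\pi^4$. Define
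\[
x=\frac{N'}N,\quad y=\frac{a'}a,\quad z=\frac{b'}b,\quad k=2y+7z,\quad \theta=x+k,\quad V=Na^2b^7 .
\]
The Einstein equations become
\begin{align}
(Vx)'&=12\,Vb^{-14},\label{ex}\\
(Vy)'&=V(\eta a^{-2}+12\,b^{-14}),\label{ey}\\
(Vz)'&=6\,V(b^{-2}-b^{-14}),\label{ez}\\
\theta^2-x^2-2y^2-7z^2&=2\eta a^{-2}+42\,b^{-2}-18\,b^{-14}.\label{con}
\end{align}
They imply
\begin{align}
\theta'&=12\,b^{-14}-x^2-2y^2-7z^2\le 12\,b^{-14}-\theta^2/10,\label{ray}\\
(k/N)'&=-(2y^2+7z^2)/N\le-\tfrac19N(k/N)^2 .\label{nullray}
\end{align}

A regular core at $\rho=0$ is either a nondegenerate horizon or, when $\eta=+1$, a center where the $S^2$ shrinks smoothly. Up to a rescaling of $t$,
\begin{align*}
\mbox{horizon:}&\quad N=\rho+O(\rho^3),& a&=a_h+O(\rho^2),& b&=b_0+O(\rho^2),\\
\mbox{center:}&\quad N=1+O(\rho^2),& a&=\rho+O(\rho^3),& b&=b_0+O(\rho^2).
\end{align*}
Subtract the pole $1/\rho$ from $x$ at a horizon. At a center, subtract it from $y$ and use $\rho^{-1}\log(a/\rho)$ as a variable. Equations (\ref{ex})--(\ref{ez}) then take the Briot--Bouquet form $\rho u'+Mu=\rho f(\rho,u)$, with $f$ analytic and $M$ a constant matrix with nonnegative eigenvalues. So there is a unique local solution for all $a_h,b_0>0$. It depends analytically on these parameters, and uniqueness gives it the parity required for smoothness (compare \cite{ew}). The difference of the two sides of (\ref{con}), multiplied by $V^2$, is conserved and vanishes at $\rho=0$, so the constraint holds.

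If $b_0=1$, then $b\equiv1$ and the four-dimensional part of (\ref{ansatz}) is an Einstein metric. For a center, or a horizon with $12a_h^2+\eta>0$, it is
\begin{equation}\label{throat}
-\Big(\eta-\frac{2\mu}a+4a^2\Big)dt^2+\frac{da^2}{\eta-2\mu/a+4a^2}+a^2d\Sigma_\eta^2 .
\end{equation}
These are the solutions of \cite{emp}, and we call them {\it throats}. (The remaining values of $a_h$, for $\eta=-1$, give $AdS_2\times\Sigma$ and the regions inside inner horizons.) All the other solutions behave as follows.

\begin{itemize}
\item For $b_0<1$ and any $\eta$, there is a naked curvature singularity at finite $\rho$.

\item For $b_0>1$ and $\eta=+1$, the solution exists for all $\rho$, and
\begin{equation}\label{cone}
N\to N_\infty<\infty,\qquad \frac a\rho\to\frac1{\sqrt8},\qquad\frac b\rho\to\frac{\sqrt3}2 .
\end{equation}
Space is then asymptotic to the Ricci-flat cone over $S^2\times S^7$. Horizons give a two-parameter family of black membranes, and centers give a one-parameter family of smooth solitons.

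\item For $b_0>1$ and $\eta=0$, uniqueness identifies the solution with the usual flat black M2-brane, which realizes every $b_0>1$.

\item For $b_0>1$ and $\eta=-1$, there is a naked curvature singularity at finite $\rho$.
\end{itemize}

We now prove these statements. Here and below, $C$ and $c$ denote positive constants. Equations (\ref{ex})--(\ref{ez}) show that $x>0$, that $z$ has the sign of $b_0-1$ for all $\rho>0$, and that $y>0$ if $\eta=+1$. By (\ref{ray}), $\theta$ is bounded above away from the core as long as $b$ is bounded away from zero. If $b_0>1$ it follows that
\[
(bb')'=(2z-\theta)bb'+6(1-b^{-12})\ge-Cbb'+c .
\]
Hence any solution with $b_0>1$ that exists for all $\rho$ satisfies
\begin{equation}\label{grow}
b^2\ge c\rho .
\end{equation}

\medskip\noindent{\it A finite endpoint is singular.}
Suppose the maximal interval of existence is finite and that $\theta$ is bounded below and $b\ge c$ on it. Integrating (\ref{ray}) shows that $x,y,z$ are square integrable up to the endpoint. So $\log N$, $\log a$ and $\log b$ are bounded there. Then (\ref{ex})--(\ref{ez}) are linear equations for $x,y,z$ with bounded coefficients, and the solution continues, which is a contradiction.

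Now, in the static orthonormal frame the Kretschmann scalar is a sum of squares. If it were bounded, so would be the scalar curvature $-6b^{-14}$ and the sectional curvatures $b^{-2}-z^2$ and $\eta a^{-2}-y^2$. This would bound $1/b$ and $z$, and also $y$ when $\eta\le0$. Since $x>0$, and $y>0$ when $\eta=+1$, we would have $\theta$ bounded below. The Kretschmann scalar is therefore unbounded at a finite endpoint. The singularity is naked because $N$ increases.

\medskip\noindent{\it The case $b_0<1$.}
Suppose the solution exists for all $\rho$. Since $N$ increases, (\ref{nullray}) forces $k\ge0$, and so $a$ and $V$ increase. If $b$ were bounded away from zero, (\ref{ez}) would give $(-z)'\ge-C(-z)+c$. Then $-z\ge c$ at large $\rho$, contradicting the lower bound on $b$. Thus $b\to0$, and eventually
\[
(Vk)'=V(2\eta a^{-2}+42\,b^{-2}-18\,b^{-14})\le-V .
\]
This contradicts $k\ge0$.

\medskip\noindent{\it Higher genus with $b_0>1$.}
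Suppose again that the solution exists for all $\rho$. By (\ref{grow}), at large $\rho$,
\[
[V(y-z)]'=V(-a^{-2}-6b^{-2}+18b^{-14})\le-Nb^7 .
\]
Since $Nb^7$ increases, eventually $y<z$, so $a/b$ is bounded. Hence $12b^{-14}\le\frac12a^{-2}$ at large $\rho$. Then $(Vy)'\le-\frac12Nb^7$, and $a'<0$ beyond some $\rho_1$. In that range
\[
a''=-\theta a'+\frac{a'^2-1}{a}+12ab^{-14}\le C|a'|+\frac{a'^2-1/2}{a}.
\]
As $a\le a(\rho_1)$, the right side is negative whenever $|a'|$ is below a fixed constant. So $a'\le-c$, and $a$ vanishes at finite $\rho$, which is a contradiction.

The last two arguments also cover the degenerate horizon of \cite{emp}, at which $\eta=-1$ and $(a,b,x,y,z)\to(1/\sqrt{12},1,\sqrt{12},0,0)$ as $\rho\to-\infty$. Unless $b\equiv1$, there is a point where $b-1$ and $z$ are nonzero and have the same sign. This property and $x>0$ persist outward, and the arguments use nothing else about the core.

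\medskip\noindent{\it The sphere with $b_0>1$.}
Here $0<x,y,z<\theta\le C$ away from the core, so the solution exists for all $\rho$. To find its asymptotics we adapt the functional that B\"ohm used in vacuum \cite{bohm}. Put
\[
\sigma=(a^2b^7)^{1/9},\qquad\omega=\log(a/b),\qquad\xi=\sigma\omega',
\]
\[
P(\omega)=\sigma^2(2a^{-2}+42b^{-2})=2e^{-14\omega/9}+42e^{4\omega/9},\qquad W=\tfrac{14}9\xi^2+P .
\]
The function $P$ is strictly convex, with its minimum at $b^2=6a^2$. The field equations give
\begin{align}
\xi'&=-(x+\tfrac89k)\xi-\frac{9}{28\sigma}\frac{dP}{d\omega}+18\sigma b^{-14},\label{xi}\\
W'&=-\tfrac{28}9(x+\tfrac89k)\xi^2+56\,\sigma^2b^{-14}\omega' .\label{lyap}
\end{align}
Since $\sigma^2b^{-2}\le W/42$ and $|\omega'|\le\theta\le C$, the last term of (\ref{lyap}) is at most $Cb^{-12}W$ in absolute value. By (\ref{grow}), $b^{-12}$ is integrable. Therefore $W$ is bounded and tends to a limit $W_\infty>0$, the variables $\omega$ and $\xi$ are bounded, and $\int^\infty k\xi^2d\rho<\infty$.

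Next, $Vz\to\infty$ and $(Vx)'/(Vz)'=2/(b^{12}-1)\to0$, so $x/z\to0$. The constraint can be written as
\[
72\,\sigma'^2\Big(1+\frac{9x}{4k}\Big)=W-18\sigma^2b^{-14},
\]
and hence $\sigma'\to s=(W_\infty/72)^{1/2}>0$. In terms of $\varsigma=\log\sigma$ we now have
\[
\frac{d\omega}{d\varsigma}=\frac{\xi}{s}+o(1),\qquad
\frac{d\xi}{d\varsigma}=-8\xi-\frac9{28s}\frac{dP}{d\omega}+o(1),\qquad\int^\infty\xi^2d\varsigma<\infty .
\]
Since $d\xi/d\varsigma$ is bounded, $\xi\to0$. Integrating the second equation over unit intervals then gives $dP/d\omega\to0$. Thus $b^2/a^2\to6$ and $72s^2=\lim54\sigma^2/b^2$, which are the last two limits in (\ref{cone}).

Finally, $x/z\to0$ shows that $N$ grows more slowly than any power of $\rho$. So $(Vx)'=12Na^2b^{-7}$ is integrable, and $N'=Vx/(a^2b^7)=O(\rho^{-9})$. This proves (\ref{cone}).

\section{The near-horizon limit}\label{limit}

Fix a throat, with a nondegenerate horizon or a center. Keep $a_h$ fixed and set $b_0=1+\epsilon$. As $\epsilon\to0^+$, the solution converges to the throat on bounded intervals of $\rho$. To see what lies further out, use
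\[
X=bx,\quad Y=by,\quad Z=bz,\quad\beta=b^{-6},\quad A=\eta b^2/a^2,\quad\Theta=X+2Y+7Z ,
\]
and let a dot denote $b\,d/d\rho$. Then
\begin{gather}
\dot X=X(Z-\Theta)+12\beta^2,\qquad \dot Y=Y(Z-\Theta)+A+12\beta^2,\nonumber\\
\dot Z=Z(Z-\Theta)+6-6\beta^2,\qquad\dot\beta=-6Z\beta,\qquad\dot A=2(Z-Y)A .\label{dyn}
\end{gather}
Every throat tends to the equilibrium $e_1=(2,2,0,1,0)$ in the variables $(X,Y,Z,\beta,A)$. The eigenvalues there are $6,-4,-6,-12,-12$. The unstable manifold is therefore one-dimensional, and it lies on the invariant line
\begin{equation}\label{line}
X=Y=2\beta,\qquad Z=1-\beta,\qquad A=0 .
\end{equation}
Its branch with $\beta<1$ is the flat extremal M2-brane.

For small $\epsilon>0$ the orbit passes close to the stable manifold of $e_1$. It does not lie on it, since $\beta<1$ and $\beta$ decreases. By the Grobman--Hartman theorem, it spends a time tending to infinity near $e_1$, and leaves at a point that converges to this branch of (\ref{line}). Define
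\[
b^6=1+r^6,\qquad H=1+r^{-6},\qquad L=2^{1/3}a\big|_{r=1}.
\]
Continuous dependence along (\ref{line}) gives, with all derivatives on compact intervals of $r\in(0,\infty)$,
\begin{equation}\label{flatlim}
a/L\to H^{-1/3},\qquad d\rho/dr\to H^{1/6},\qquad\mbox{while } b=H^{1/6}r .
\end{equation}
Moreover, $y\ge c$ uniformly in $\epsilon$ from some fixed $\rho_1$ up to $r=1$, since this holds near $e_1$ and along (\ref{line}). Consequently
\begin{equation}\label{Lbound}
L\to\infty,\qquad\int_{r\le1}a^2\,d\rho\le CL^2 .
\end{equation}
So, for every genus, the throat opens into a region that looks like a flat M2-brane whose worldvolume is $\Sigma$ enlarged by the factor $L$.

The line (\ref{line}) ends at $e_2=(0,0,1,0,0)$, which is flat space and has eigenvalues $2,-6,-6,-6,-12$. Its local stable manifold is $A=0$, and its unstable manifold lies in $X=\beta=0$. For $\eta=+1$, the branch with $A>0$ is B\"ohm's Ricci-flat metric on $S^2\times{\mathbb R}^8$ \cite{bohm}. The same argument shows that, after rescaling, the region beyond the flat brane converges to this metric. The spherical solutions with small $\epsilon$ thus describe M2-branes wrapped on the minimal two-sphere of B\"ohm's space. In particular, global $AdS_4\times S^7$ is a limit of smooth, horizonless solitons with a Ricci-flat asymptotic cone.

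\section{Brane probes}

The forces found in \cite{emp} can be followed through the whole geometry. A static test M2-brane parallel to the source has a potential proportional to $Na^2-6\int Na^2b^{-7}d\rho$. The derivative of this expression is $b^{-7}\Gamma$, where $\Gamma=V(x+2y)-6Na^2$. Equations (\ref{ex}) and (\ref{ey}) give
\begin{equation}
\Gamma'+6b^{-7}\Gamma=2\eta Nb^7 .
\end{equation}
At a nondegenerate horizon $\Gamma>0$. At a center or a degenerate horizon $\Gamma=0$. It follows that the test brane

\begin{itemize}
\item Is attracted everywhere by spherical membranes and by black toroidal ones.
\item Is repelled everywhere by higher genus membranes with a degenerate horizon.
\item Is attracted near a nondegenerate higher genus horizon, and its force changes sign at most once.
\end{itemize}

In the last case the sign does change when $b_0>1$. Indeed, $\theta$ is unbounded below at the singularity while $z>0$, so $x+2y$ becomes negative.

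\section{An obstruction at higher genus}\label{nogo}

One might hope to remove the singularity by breaking $SO(8)$, adding fluxes, or twisting. Consider then any static metric
\begin{equation}\label{general}
ds^2=-N^2dt^2+a^2d\Sigma_{-1}^2+g_{ij}(dv^i+K^i_IB^I)(dv^j+K^j_JB^J).
\end{equation}
The transverse space, with coordinates $v^i$, is arbitrary, and $N$, $a$ and $g_{ij}$ depend on $v$. The $K_I$ are Killing vectors of $g_{ij}$ that preserve $N$ and $a$, and $B^I$ is a connection on $\Sigma$ with curvature ${\cal B}^I$. We show that the following three conditions are incompatible:

\begin{itemize}
\item The null energy condition holds, as it does for all solutions of $D=11$ supergravity.
\item The optical metric $N^{-2}ds^2|_{t={\rm const}}$ of the region $N>0$ is complete.
\item $N$ is bounded.
\end{itemize}

The second condition says that the static region is globally hyperbolic. Given the third, it holds whenever space is complete apart from compact regular horizons, since these lie at infinite optical distance. No asymptotic expansion is assumed.

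In an orthonormal frame with the direction $1$ along $\Sigma$, we have $R_{01}=0$ and
\[
R_{00}=\Box\log N,\qquad R_{11}=-a^{-2}-\Box\log a-\frac{|K_I{\cal B}^I_{12}|^2}{2a^4},
\]
where the components of ${\cal B}^I$ refer to $d\Sigma_{-1}^2$. Set $w=\log(N/a)$ and ${\cal L}=N^2\Box$. On static functions, ${\cal L}$ is elliptic and has the principal part of the optical Laplacian. The condition $R_{00}+R_{11}\ge0$ gives
\begin{equation}\label{KO}
{\cal L}w\ge e^{2w}.
\end{equation}
We rule this out by the method of Keller and Osserman \cite{ko}, with the null Raychaudhuri equation supplying the Laplacian comparison.

Normalize $N\le1$, and let $f$ be the optical distance from a point $o$. Where $f$ is smooth, the gradient of $f-t$ is an affinely parametrized null geodesic field. Its expansion is $\Box f$ and its affine parameter is $\lambda=\int N^2df$. The null energy condition gives $\Box f\le9/\lambda$. Outside a small ball around $o$ we have $\lambda\ge c$, and inside the ball $f^2$ is smooth. Hence
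\[
{\cal L}f^2=2+2f{\cal L}f\le C(1+f).
\]
At cut points the same bound holds for an upper barrier of $f$, obtained by moving $o$ slightly along a minimizing geodesic \cite{calabi}. This suffices for the maximum principle.

By completeness, $w+\log(f_0^2-f^2)$ has a maximum in each ball $f<f_0$. At that maximum (\ref{KO}) gives
\[
e^{2w}(f_0^2-f^2)^2\le(f_0^2-f^2)\,{\cal L}f^2+4f^2\le C(1+f_0)f_0^2 .
\]
The left side is at least its value at $o$, which is $e^{2w(o)}f_0^4$. Letting $f_0\to\infty$ gives a contradiction.

Thus a regular static membrane of the form (\ref{general}) must have unbounded redshift, as the throats do. This applies equally to the twisted membranes of \cite{gkpw}.

\section{Asymptotically flat membranes and their energy}\label{energy}

A closed membrane in Minkowski space is not expected to stay at rest, so it is natural to specify it at a moment of time symmetry. The Cauchy data are then a ten-dimensional metric $h$ and the seven-form $G=*F$ on the slice. The extrinsic curvature and the magnetic part of $F$ vanish, and the constraints reduce to
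\begin{equation}\label{constraints}
R(h)=\tfrac12|G|^2,\qquad dG=0 .
\end{equation}
Such data evolve into a solution of $D=11$ supergravity \cite{cb}.

Fix $\Sigma$, of any genus, and a throat with a nondegenerate horizon or a center. We construct a sequence of smooth, complete solutions of (\ref{constraints}) with the following properties.

\begin{itemize}
\item They are asymptotic to Euclidean ${\mathbb R}^{10}$. There is one end if the core is a center, and there are two ends joined at a minimal $\Sigma\times S^7$ if it is a horizon.
\item They converge smoothly to the static slice of the throat on every compact subset of that slice.
\item The throat is attached around an enlarged copy of $\Sigma$ in ${\mathbb R}^{10}$, of area ${\cal A}\to\infty$, and the ADM mass satisfies
\begin{equation}\label{bps}
M/{\cal A}\to q_2 .
\end{equation}
\end{itemize}

The extremal throats are local limits of the others, so a diagonal sequence includes them too. The construction uses the solution of Section \ref{limit} and a large gluing radius $\Lambda$. For each $\Lambda$ we take $\epsilon$ sufficiently small, and constants are independent of both parameters.

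\medskip\noindent{\it Approximate data.}
Every closed Riemannian surface has a smooth isometric embedding in ${\mathbb R}^{10}$ \cite{gunther}. The normal bundle of $\Sigma$ is stably trivial and has rank $8$, so it is trivial. An orthonormal frame for it gives normal coordinates $u\in{\mathbb R}^8$ near $\Sigma$. Pull back ${\rm vol}_7$ by $u/|u|$, and let $\chi_1$ be a cutoff equal to one near $\Sigma$.

The form $d\chi_1\wedge{\rm vol}_7$ is smooth, closed and compactly supported. Since $H^8_c({\mathbb R}^{10})=0$, it equals $d\zeta$ with $\zeta$ compactly supported. Near $\Sigma$ the form $\zeta$ is closed, and hence exact because $H^7(\Sigma)=0$. Subtracting an exact form, we may assume that it vanishes there. Then $G=6(\chi_1{\rm vol}_7-\zeta)$ is closed away from $\Sigma$ and equals $6\,{\rm vol}_7$ near it.

Now dilate this configuration by $L$. Call the resulting surface $\Sigma_L$, and let $r$ be the distance to it. We have ${\cal A}=L^2{\rm Area}(\Sigma)$ and $|G|\le Cr^{-7}$, and $G$ vanishes for $r\ge CL$. Identify $r=|u|$ with the coordinate $r$ of Section \ref{limit}, and replace the inside of the tube by the static slice $h_\epsilon$ of that solution:
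\[
h_0=\chi\,h_\epsilon+(1-\chi)\,\delta .
\]
Here $\delta$ is the Euclidean metric and $\chi=\chi(r/\Lambda)$ equals one for $r\le2\Lambda$ and zero for $r\ge3\Lambda$. The form $G$ continues inward as $6\,{\rm vol}_7$.

By (\ref{flatlim}), on $\Lambda\le r\le3\Lambda$ the metric $h_0$ converges as $\epsilon\to0$, locally and uniformly over $\Sigma_L$, to
\begin{equation}\label{slab}
\delta+\chi\gamma,\qquad\gamma=(H^{-2/3}-1)(dx_1^2+dx_2^2)+(H^{1/3}-1)\,du\cdot du .
\end{equation}
The error $E=R(h_0)-\frac12|G|^2$ therefore vanishes for $r\le2\Lambda$ and is $O(\Lambda^{-8})$ for $2\Lambda\le r\le3\Lambda$. Further out it is $O(r^{-14})$ and has compact support.

We will need its integral. For (\ref{slab}), the scalar curvature is the divergence $\partial_i[\partial_j(\chi\gamma_{ij})-\partial_i(\chi\gamma_{jj})]$ up to $O(\Lambda^{-14})$. The flux of this vector through $r=2\Lambda$, per unit area of the brane, is
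\[
\Omega_7r^7\,\partial_r\big(-7H^{1/3}-2H^{-2/3}\big)=q_2+O(\Lambda^{-6}),
\]
and through $r=3\Lambda$ it is zero. The region $r\le t$ of ${\mathbb R}^{10}$ has volume at most $C{\cal A}t^8$ for $t\le CL$, so the outer region contributes $O({\cal A}\Lambda^{-6})$. Integrating over the part of the slice outside the core,
\begin{equation}\label{integrals}
\int E=-q_2{\cal A}\,\big(1+O(\Lambda^{-6})\big),\qquad\int|E|\le C{\cal A},\qquad\int|G|^2\le C{\cal A}.
\end{equation}
For the last bound, the inner region contributes a constant times $\int a^2b^{-7}d\rho$, which is controlled by (\ref{flatlim}) and (\ref{Lbound}).

\medskip\noindent{\it Exact data.}
We use the conformal method, setting $h=\phi^{1/2}h_0$ and keeping $G$. The constraint becomes
\begin{equation}\label{lich}
-\tfrac92\Delta\phi+E\phi+\tfrac12|G|^2(\phi-\phi^{-2})=0,
\end{equation}
with all quantities computed in $h_0$. Since $\phi-\phi^{-2}$ has the sign of $\phi-1$, the functions $1+\psi$ and $1-\psi$ are super- and subsolutions provided that
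\begin{equation}\label{barrier}
0<\psi\le\tfrac12,\qquad-\Delta\psi\ge|E|\quad\mbox{weakly}.
\end{equation}

To find such a $\psi$, define on ${\mathbb R}^{10}$
\[
U({\bf p})=\int_{\Sigma_L}\frac{dA({\bf p}')}{(\Lambda^2+|{\bf p}-{\bf p}'|^2)^4},\qquad
-\Delta_\delta U=\int_{\Sigma_L}\frac{80\Lambda^2\,dA({\bf p}')}{(\Lambda^2+|{\bf p}-{\bf p}'|^2)^6}.
\]
The area of $\Sigma_L$ in a ball of radius $t$ is at most $Ct^2$. It is at least $ct^2$ if the ball is centered on $\Sigma_L$ and $t\le CL$. Therefore
\[
|\partial^jU|\le C\Lambda^{-6-j}\quad(j\le2),\qquad-\Delta_\delta U\ge c\Lambda^2r^{-10}\quad(\Lambda\le r\le CL).
\]
On $\Lambda\le r\le3\Lambda$, replacing $\delta$ by $h_0$ changes $\Delta U$ by only $O(\Lambda^{-14})$, so the lower bound survives for large $\Lambda$.

Also, $U\to\frac\pi3(\Lambda^2+r^2)^{-3}$ at fixed $r$ as $L\to\infty$. Thus $U$ exceeds $U_0=\Lambda^{-6}/20$ at $r=\Lambda$ and is smaller than $U_0$ at $r=2\Lambda$. Take
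\[
\psi=C_0\times\begin{cases}U_0,&r\le\Lambda,\\ \min(U,U_0),&\Lambda\le r\le2\Lambda,\\ U,&r\ge2\Lambda .\end{cases}
\]
A minimum of superharmonic functions is weakly superharmonic. The bounds on $E$ then give (\ref{barrier}) for a fixed large $C_0$ and all large $\Lambda$.

Solve (\ref{lich}) between these barriers on large bounded domains, with $\phi=1$ on the outer boundary and a Neumann condition at the horizon if there is one. Elliptic estimates give a limiting solution with
\begin{equation}\label{close}
|\phi-1|\le\psi\le C\Lambda^{-6}.
\end{equation}
Outside a compact set $\phi$ is harmonic for $\delta$ and tends to one, so $h$ is asymptotically flat. Reflection across the horizon gives smooth, complete data.

Now let $\Lambda\to\infty$, with $\epsilon$ correspondingly small. On compact subsets of the throat $E=0$ and $h_0$ converges smoothly, so (\ref{close}) and elliptic estimates give the stated convergence of $h$. Finally, (\ref{lich}), (\ref{integrals}) and (\ref{close}) give the mass of each end:
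\[
M=-\tfrac92\oint_\infty\partial_r\phi
=-\int\Big[E\phi+\tfrac12|G|^2(\phi-\phi^{-2})\Big]
=q_2{\cal A}\,\big(1+O(\Lambda^{-6})\big).
\]
This proves (\ref{bps}).

The energy here is measured from the Poincar\'e invariant vacuum. Its leading value is that of a thin membrane of tension $T_2=q_2$, as the effective description \cite{ehno} would suggest. The repulsion between higher genus membranes therefore does not force their energy density to exceed that of flat ones at leading order.

\section{Other branes}

The argument of Section \ref{nogo} holds in any dimension $D$, with $9$ replaced by $D-2$. Only the negative Ricci curvature of $\Sigma$ was used. It therefore applies, in Einstein frame, to D2-branes on $\Sigma$ and to D3- and M5-branes on hyperbolic manifolds.

The spherical solutions also generalize. For worldvolume $S^p$ and transverse sphere $S^n$, take $(p,n)=(3,5)$ for D3-branes and $(5,4)$ for M5-branes. With $V=Na^pb^n$ and $\alpha=(n-1)^2/(p+1)$, the equations are
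\begin{gather*}
(Vx)'=\alpha Vb^{-2n},\qquad(Vy)'=V\big[(p-1)a^{-2}+\alpha b^{-2n}\big],\\
(Vz)'=(n-1)V(b^{-2}-b^{-2n}).
\end{gather*}
The proof in Section \ref{geom} carries over with $\sigma^{p+n}=a^pb^n$ and
\[
W=\sigma^2\Big[\frac{pn}{p+n}\,\omega'^2+\frac{p(p-1)}{a^2}+\frac{n(n-1)}{b^2}\Big].
\]
The flux term in $W'$ is bounded by $Cb^{2-2n}W$, and $b^{2-2n}$ is integrable by (\ref{grow}). At the last step one finds $N'=O(\rho^{-p-n}+\rho^{1-2n+o(1)})$, which is also integrable. Hence every $b_0>1$ gives a solution that exists for all $\rho$, with bounded $N$ and
\[
\frac{a^2}{\rho^2}\to\frac{p-1}{p+n-1},\qquad\frac{b^2}{\rho^2}\to\frac{n-1}{p+n-1}.
\]
As $b_0\to1$ these solutions converge to Schwarzschild-$AdS_{p+2}\times S^n$, or to global $AdS_{p+2}\times S^n$ when the core is a center.

\section{Final remarks}

Whether the membranes of \cite{emp} have a static exterior depends on their genus. The torus has a flat one and the sphere a conical one. At higher genus there is none with the same symmetries, and none of the more general form (\ref{general}) with bounded redshift. As Cauchy data, on the other hand, all of them are limits of asymptotically flat configurations with the same leading energy density.

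These results have definite limits. The data of Section \ref{energy} are not static. We have not followed their evolution for long times, nor shown that the minimal surface at the core is outermost. Equation (\ref{bps}) gives the energy of this family and is not a lower bound for all data. We have also not studied the stability of the spherical solutions.

Finally, Section \ref{nogo} assumes that $N$ and $a$ are constant along $\Sigma$. It does not exclude static but inhomogeneous membranes, such as those on higher genus minimal surfaces in a flat torus. Their existence as exact solutions is not addressed here.

\begin{thebibliography}{99}\small

\bibitem{gibtow} G.~W.~Gibbons and P.~K.~Townsend, ``Vacuum interpolation in supergravity via super $p$-branes,'' hep-th/9307049.

\bibitem{emp} R.~Emparan, ``AdS membranes wrapped on surfaces of arbitrary genus,'' hep-th/9804031.

\bibitem{sw} N.~Seiberg and E.~Witten, ``The D1/D5 system and singular CFT,'' hep-th/9903224.

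\bibitem{bm} J.~L.~F.~Barb\'on and J.~Mart\'{\i}nez-Mag\'an, ``Spontaneous fragmentation of topological black holes,'' arXiv:1005.4439.

\bibitem{belin} A.~Belin and A.~Maloney, ``A new instability of the topological black hole,'' arXiv:1412.0280.

\bibitem{martinec} E.~J.~Martinec, ``The black hole S-matrix in gauge/gravity duality,'' arXiv:2607.18393.

\bibitem{gkpw} J.~P.~Gauntlett, N.~Kim, S.~Pakis and D.~Waldram, ``Membranes wrapped on holomorphic curves,'' hep-th/0105250.

\bibitem{hls} G.~Horowitz, A.~Lawrence and E.~Silverstein, ``Insightful D-branes,'' arXiv:0904.3922.

\bibitem{cjv} W.~Chemissany, B.~Janssen and T.~Van Riet, ``Einstein branes,'' arXiv:1107.1427.

\bibitem{ehno} R.~Emparan, T.~Harmark, V.~Niarchos and N.~A.~Obers, ``Blackfolds in supergravity and string theory,'' arXiv:1106.4428.

\bibitem{schwartz} F.~Schwartz, ``Existence of outermost apparent horizons with product of spheres topology,'' arXiv:0704.2403.

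\bibitem{dl} M.~Dahl and E.~Larsson, ``Outermost apparent horizons diffeomorphic to unit normal bundles,'' arXiv:1606.08418.

\bibitem{ew} J.-H.~Eschenburg and M.~Y.~Wang, ``The initial value problem for cohomogeneity one Einstein metrics,'' J. Geom. Anal. {\bf 10} (2000) 109.

\bibitem{bohm} C.~B\"ohm, ``Non-compact cohomogeneity one Einstein manifolds,'' Bull. Soc. Math. France {\bf 127} (1999) 135.

\bibitem{ko} J.~B.~Keller, Comm. Pure Appl. Math. {\bf 10} (1957) 503; R.~Osserman, Pacific J. Math. {\bf 7} (1957) 1641.

\bibitem{calabi} E.~Calabi, ``An extension of E.~Hopf's maximum principle with an application to Riemannian geometry,'' Duke Math. J. {\bf 25} (1958) 45.

\bibitem{cb} Y.~Choquet-Bruhat, ``The Cauchy problem in extended supergravity, $N=1$, $d=11$,'' Commun. Math. Phys. {\bf 97} (1985) 541.

\bibitem{gunther} M.~G\"unther, ``Isometric embeddings of Riemannian manifolds,'' Proc. ICM Kyoto 1990, p.~1137.

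\end{thebibliography}
\end{document}
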